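\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Acx}{\mathcal{A}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\DelCech}{\mathrm{Del}\check{\mathrm{C}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conv}{Conv}

\title{A short proof of the chromatic \v{C}ech--Delaunay collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \v{C}ech, chromatic Delaunay--\v{C}ech and chromatic alpha complexes are three models of a union of balls centred on coloured points.
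Natarajan, Chaplin, Brown and Jimenez proved that, for points in general position, each of these complexes collapses onto the next, and that merging colours collapses the chromatic Delaunay--\v{C}ech complex.
We obtain all of these collapses from one short, self-contained argument, which reads the pairing of simplices off the shortest vector between a polytope and a face of the non-negative orthant.
The argument needs no general position assumption.
It also shows that merging colours collapses the chromatic alpha complex, which those authors left open.
\end{abstract}

{\small\noindent\textit{2020 Mathematics Subject Classification.} 55N31, 55U10, 52A20.\\
\textit{Keywords:} chromatic alpha complex, \v{C}ech complex, simplicial collapse, convexity.}

\section{Introduction}

\subsection{Motivation}

Let $X\subset\RR^d$ be a finite set with a colouring $\mu$; for instance, $X$ may record the positions of cells in a tissue and $\mu$ their types.
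To compare the shapes formed by different colours, one needs a simplicial model of $X$ in which each set of colours spans a model of the corresponding subset.
The \v{C}ech complex $\Cech_r(X)$ has this property, but it is large.
The \textit{chromatic alpha complex} $\Acx_r(X,\mu)$ of Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian~\cite{CDES}, whose two-colour case is due to Reani and Bobrowski~\cite{RB}, is a sparse substitute.
Between the two lies the \textit{chromatic Delaunay--\v{C}ech complex} $\DelCech_r(X,\mu)$, introduced by Natarajan, Chaplin, Brown and Jimenez~\cite{NCBJ} and since applied to multi-species data~\cite{Nat}.

The main theorems of~\cite{NCBJ} connect these complexes by simplicial collapses.
Their proof has two parts.
One lifts the colour classes to parallel affine subspaces and collapses a Delaunay triangulation vertically, splitting one colour at a time.
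The other uses the Karush--Kuhn--Tucker conditions to find the discrete gradients of a family of auxiliary filtrations and to compare them.
Both parts rely on general position.
The purpose of this paper is to replace them with one elementary argument.

\subsection{Contributions}

In the following statements $X\subset\RR^d$ is an arbitrary finite set, and $\mu,\nu$ are colourings of $X$ with $\nu$ a refinement of $\mu$.
The first two are Theorems A and B of~\cite{NCBJ}, with the hypothesis of general position removed.

\begin{maintheorem}\label{thm:A}
$\DelCech_r(X,\nu)\searrow\DelCech_r(X,\mu)$ for every $r\in[0,\infty]$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
$\Cech_r(X)\searrow\DelCech_r(X,\mu)\searrow\Acx_r(X,\mu)$ for every $r\in[0,\infty]$.
\end{maintheorem}

Both are special cases of a single statement, which we prove directly.

\begin{maintheorem}\label{thm:C}
If $0\le r\le s\le t\le\infty$, then
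\[
\Cech_r(X)\cap\Acx_t(X,\nu)\;\searrow\;\Cech_r(X)\cap\Acx_s(X,\mu).
\]
The collapse can be chosen so that the two simplices removed in each elementary step have the same minimum bounding ball.
\end{maintheorem}

The case $r=s=t$ answers a question raised in~\cite[Section~7]{NCBJ}.

\begin{maincorollary}\label{cor:D}
$\Acx_r(X,\nu)\searrow\Acx_r(X,\mu)$ for every $r\in[0,\infty]$.
\end{maincorollary}

The idea is to work in $\RR^X$, where a chromatic alpha complex is the list of faces of the non-negative orthant that meet a certain convex set.
We assign to each simplex the shortest vector from its face to a convex set $Q$, and call this its \textit{gap vector}.
With one extra coordinate, $Q$ can be chosen so that both chromatic alpha complexes in Theorem~\ref{thm:C} are sublevel sets of the length of the gap vector.
An inner product inequality then supplies a vertex that can be added or removed without changing the gap vector or the minimum bounding ball, and this gives the collapse.

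The proof occupies Sections~\ref{sec:prelim}--\ref{sec:main}.
Besides compactness, it uses two facts: a strictly convex function has at most one minimizer on a convex set, and a local minimizer of a convex function is a global one.
It involves no triangulations, no induction on colours, no Lagrange multipliers and no structure theory for the filtration functions.
Accordingly, we do not reprove the description of those functions in~\cite[Section~4]{NCBJ}.
Section~\ref{sec:filtrations} shows that the pairings in Theorems~\ref{thm:A} and~\ref{thm:B} can be made independent of $r$, as they are in the original proof.

\subsection{Related Work}

The closest work is~\cite{NCBJ}, which contains the only earlier proof of Theorems~\ref{thm:A} and~\ref{thm:B} known to us, together with the paper of Bauer and Edelsbrunner~\cite{BE} on which it builds.
The latter proves the one-colour case of Theorem~\ref{thm:B} in general position, and asks whether that assumption can be avoided.
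We keep two ideas from~\cite{BE}: pairing simplices along a vertex that is irrelevant to two convex problems at once, and ordering them by the sum of the two optimal values.
What changes is the second problem.
The gap vector takes the place of the Lagrange multipliers of the smallest empty sphere or stack, and unlike those multipliers it is unique for every $X$.

Collapses of nerves of convex sets go back to the sweeping argument of Wegner~\cite{Weg}.
Building on this and on Chen, Frick and Shiu~\cite{CFS}, Jeffs and Novik~\cite{JN} showed that the nerve of finitely many open convex sets with convex union collapses onto the nerve of their intersections with any convex set.
Their result suggested the viewpoint taken here, and we borrow their device of replacing a convex set by the hull of finitely many witnesses.
Distance functions are used to produce collapses by Attali and Lieutier~\cite{AL} and by Adiprasito and Benedetti~\cite{AB}, and an interpolation between nested convex bodies appears in work of Bludov~\cite{Blu}.
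In the language of discrete Morse theory~\cite{For}, our last step is an instance of the Cluster Lemma~\cite{Her,Jon}.
None of these results is assumed below.

\section{Preliminaries}\label{sec:prelim}

We first define the complexes, and then prove two standard facts, one about collapses and one about bounding balls.

\subsection{Notation and Complexes}

Fix a non-empty finite set $X\subset\RR^d$.
A \textit{simplex} is a non-empty subset of $X$, and a \textit{complex} is a family of simplices closed under taking non-empty subsets.
We abbreviate $\sigma\cup\{x\}$ to $\sigma+x$ and $\sigma\setminus\{x\}$ to $\sigma-x$, whether or not $x\in\sigma$.
A \textit{colouring} is a map $\mu$ from $X$ to a set of colours, and $\nu$ \textit{refines} $\mu$ if $\nu(x)=\nu(y)$ implies $\mu(x)=\mu(y)$.

For $r\in[0,\infty]$, a simplex $\sigma$ and a point $z\in\RR^d$, consider the conditions
\begin{align}
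\norm{x-z}&\le r &&\text{for all } x\in\sigma, \label{eq:ball}\\
\norm{x-z}&\le\norm{y-z} &&\text{for all } x\in\sigma \text{ and } y\in X \text{ with } \mu(y)=\mu(x). \label{eq:voronoi}
\end{align}
The complex $\Cech_r(X)$ consists of the simplices for which some $z$ satisfies~\eqref{eq:ball}, and $\Acx_r(X,\mu)$ consists of those for which some $z$ satisfies both~\eqref{eq:ball} and~\eqref{eq:voronoi}.
Finally,
\[
\DelCech_r(X,\mu)=\Cech_r(X)\cap\Acx_\infty(X,\mu).
\]
These are the definitions of~\cite{NCBJ}, and they give abstract complexes for every $X$.
We have $\Acx_r(X,\mu)\subset\Cech_r(X)$, with equality when all points have different colours.

\subsection{Simplicial Collapses}

If $\sigma$ is the only simplex of a complex $K$ that properly contains the simplex $\tau$, then deleting the pair $\{\tau,\sigma\}$ from $K$ is an \textit{elementary collapse}.
We write $K\searrow L$ if a possibly empty sequence of elementary collapses turns $K$ into $L$.

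\begin{lemma}[Vertex Pairing Lemma]\label{lem:pairing}
Let $L\subset K$ be complexes and let $x\in X$.
If $\sigma+x$ and $\sigma-x$ lie in $K\setminus L$ for every $\sigma\in K\setminus L$, then $K\searrow L$ through pairs of the form $\{\sigma-x,\sigma+x\}$.
\end{lemma}

\begin{proof}
If $K\neq L$, take $\sigma\in K\setminus L$ with the most vertices; then $x\in\sigma$.
Suppose that $\eta\in K$ properly contains $\sigma-x$.
As $\sigma-x\notin L$, we have $\eta\notin L$, and so $\eta+x\in K\setminus L$.
This simplex contains $\sigma$ and hence equals it, which forces $\eta=\sigma$.
Thus deleting $\{\sigma-x,\sigma\}$ is an elementary collapse.
The hypothesis still holds afterwards, so we can repeat.
\end{proof}

\subsection{Minimum Bounding Balls}

For a simplex $\sigma$, the function $\varphi_\sigma(z)=\max_{x\in\sigma}\norm{x-z}^2$ is strictly convex and tends to infinity with $\norm{z}$.
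It therefore has a unique minimizer $c(\sigma)$.
The \textit{minimum bounding ball} $B(\sigma)$ is the closed ball with centre $c(\sigma)$ and radius $\rho(\sigma)=\sqrt{\min\varphi_\sigma}$.
Thus $\sigma\in\Cech_r(X)$ if and only if $\rho(\sigma)\le r$.

\begin{lemma}[Ball Lemma]\label{lem:ball}
Let $\sigma$ be a simplex.
\begin{enumerate}
\item If $\tau\subset\sigma$ is a simplex, then $\rho(\tau)<\rho(\sigma)$ or $B(\tau)=B(\sigma)$.
\item If $x\in X$ and $\norm{x-c(\sigma)}<\rho(\sigma)$, then $\sigma-x\neq\emptyset$ and $B(\sigma\pm x)=B(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $B(\sigma)$ contains $\tau$ and the smallest such ball is unique.
In part (2), the maximum defining $\varphi_\sigma(c(\sigma))$ is not attained at $x$.
Hence $\sigma-x\neq\emptyset$, and $\varphi_{\sigma\pm x}=\varphi_\sigma$ near $c(\sigma)$.
So $c(\sigma)$ is a local, and therefore global, minimizer of $\varphi_{\sigma\pm x}$, with the same minimum value.
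\end{proof}

\section{Convex Geometry of the Chromatic Alpha Complex}\label{sec:convex}

We give $\RR^X$ its standard inner product.
Each subset $\sigma\subset X$ determines a face of the non-negative orthant,
\[
F_\sigma=\{p\in\RR^X \mid p_x\ge0 \text{ for all } x\in X,\ \ p_x=0 \text{ for all } x\in\sigma\}.
\]
In this section we describe $\Acx_t(X,\mu)$ in terms of these faces, and prove a counterpart of the Ball Lemma for them.

\subsection{Power Vectors}

For $t\in[0,\infty]$, let $P_t(\mu)\subset\RR^X$ be the set of vectors of the form
\begin{equation}\label{eq:power}
p_x=\norm{x-z}^2-w_{\mu(x)}\qquad(x\in X),
\end{equation}
where $z\in\RR^d$ and, for each colour $m$, $w_m$ is a real number with $w_m\le t^2$.
Negative $w_m$ are allowed.
Geometrically, $(z,w)$ is a \textit{stack} of concentric spheres with squared radii $w_m$, and $p_x$ is the power of $x$ with respect to the sphere of its own colour.
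Directly from the definition,
\begin{equation}\label{eq:nested}
P_s(\mu)\subset P_t(\nu)\qquad\text{if $s\le t$ and $\nu$ refines $\mu$.}
\end{equation}
The next lemma restates the usual linearization of spheres and the empty stack criterion of~\cite{CDES}.

\begin{lemma}[Power Vector Lemma]\label{lem:power}
The set $P_t(\mu)$ is convex, and a simplex $\sigma$ lies in $\Acx_t(X,\mu)$ if and only if $P_t(\mu)$ meets $F_\sigma$.
\end{lemma}

\begin{proof}
Substituting $u_m=\norm{z}^2-w_m$ turns~\eqref{eq:power} into $p_x=\norm{x}^2-2\langle x,z\rangle+u_{\mu(x)}$.
So $P_t(\mu)$ is an affine image of the convex set $\{(z,u)\mid\norm{z}^2-u_m\le t^2\text{ for all }m\}$.

If the vector~\eqref{eq:power} lies in $F_\sigma$, then for $x\in\sigma$ and $y\in X$ of the same colour we have $\norm{x-z}^2=w_{\mu(x)}\le\min(t^2,\norm{y-z}^2)$.
Hence $z$ witnesses $\sigma\in\Acx_t(X,\mu)$.
Conversely, given a witness $z$, let $w_m$ be the least of $t^2$ and the numbers $\norm{y-z}^2$ with $\mu(y)=m$.
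Then the vector~\eqref{eq:power} is non-negative and vanishes on $\sigma$.
\end{proof}

\subsection{Gap Vectors}

Identify $\RR^X$ with the hyperplane $\RR^X\times\{0\}$ in $\RR^X\times\RR$, and let $Q\subset\RR^X\times\RR$ be a non-empty compact convex set.
The set $Q-F_\sigma=\{a-b\mid a\in Q,\ b\in F_\sigma\}$ is closed and convex, so it has a unique shortest element.
We call this element the \textit{gap vector} $v(\sigma)$.
Its length is the distance between $Q$ and $F_\sigma$.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $\sigma\subset X$ and write $v=v(\sigma)$.
\begin{enumerate}
\item If $\tau\subset\sigma$, then $\norm{v(\tau)}<\norm{v}$ or $v(\tau)=v$.
\item If $x\in X$ and $v_x<0$, then $v(\sigma\pm x)=v$.
\item Suppose that $v\neq0$, and that $q\in Q\cap\RR^X$ has $q_y\le0$ for all $y\in\sigma$.
Then there is an $x\in X$ with $v_x<0$ and $q_x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
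Part (1) follows from $Q-F_\sigma\subset Q-F_\tau$ and the uniqueness of $v(\tau)$.

For $a\in\RR^X\times\RR$, let $g_\sigma(a)$ be $a$ minus its nearest point in $F_\sigma$.
The nearest point can be found one coordinate at a time, which gives the following rule.
\begin{equation}\label{eq:rule}
\text{$g_\sigma$ sets to zero each positive coordinate $a_x$ with $x\in X\setminus\sigma$, and keeps all others.}
\end{equation}
Now fix a minimizer $a$ of the convex function $\dist(\cdot,F_\sigma)=\norm{g_\sigma(\cdot)}$ on $Q$.
Then $g_\sigma(a)$ is a shortest element of $Q-F_\sigma$, so $v=g_\sigma(a)$.

For part (2), rule~\eqref{eq:rule} shows that $a_x=v_x<0$, and hence that $g_{\sigma\pm x}=g_\sigma$ near $a$.
So $a$ is a local, and therefore global, minimizer of $\dist(\cdot,F_{\sigma\pm x})$ on $Q$.
It follows that $v(\sigma\pm x)=g_{\sigma\pm x}(a)=v$.

For part (3), convexity of $Q$ gives $v+\lambda(q-a)\in Q-F_\sigma$ for $0\le\lambda\le1$.
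As $v$ is shortest, $\langle v,q-a\rangle\ge0$.
By~\eqref{eq:rule}, each coordinate of $v$ is either zero or equal to that of $a$.
Since the last coordinate of $q$ vanishes, we get
\[
\sum_{x\in X}v_xq_x=\langle v,q\rangle\ge\langle v,a\rangle=\norm{v}^2>0.
\]
Choose $x\in X$ with $v_xq_x>0$.
If $v_x$ were positive, then~\eqref{eq:rule} would give $x\in\sigma$, and so $q_x\le0$, a contradiction.
Hence both factors are negative.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $\nu$ refine $\mu$ and let $0\le r\le s\le t\le\infty$.
We must collapse
\[
K=\Cech_r(X)\cap\Acx_t(X,\nu)\qquad\text{onto}\qquad L=\Cech_r(X)\cap\Acx_s(X,\mu).
\]

\paragraph{Step 1: choosing $Q$.}
For $\sigma\in\Cech_r(X)$, let $q(\sigma)\in\RR^X$ be the power vector of $B(\sigma)$:
\[
q(\sigma)_x=\norm{x-c(\sigma)}^2-\rho(\sigma)^2.
\]
It is non-positive on $\sigma$, and it lies in $P_s(\mu)$ because $\rho(\sigma)\le r\le s$.

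Let $Q_0$ be the convex hull of these vectors together with one point of $P_s(\mu)\cap F_\sigma$ for each $\sigma\in\Acx_s(X,\mu)$.
Let $Q_1$ be the convex hull of $Q_0$ together with one point of $P_t(\nu)\cap F_\sigma$ for each $\sigma\in\Acx_t(X,\nu)$.
By Lemma~\ref{lem:power} and~\eqref{eq:nested}, these points exist, $Q_0\subset P_s(\mu)$, and $Q_1\subset P_t(\nu)$.
So for a simplex $\sigma$, the face $F_\sigma$ meets $Q_0$ exactly when $\sigma\in\Acx_s(X,\mu)$, and meets $Q_1$ exactly when $\sigma\in\Acx_t(X,\nu)$.
As $Q_1$ is compact, there is an $\epsilon>0$ such that $\dist(Q_1,F_\sigma)>\epsilon$ for every simplex $\sigma\notin\Acx_t(X,\nu)$.
We take gap vectors with respect to the polytope
\[
Q=\Conv\bigl((Q_0\times\{0\})\cup(Q_1\times\{\epsilon\})\bigr).
\]

Since $Q\cap\RR^X=Q_0$, we have $v(\sigma)=0$ if and only if $\sigma\in\Acx_s(X,\mu)$.
If $\sigma\in\Acx_t(X,\nu)$, then $Q$ contains a point $(p,\epsilon)$ with $p\in F_\sigma$, so $\norm{v(\sigma)}\le\epsilon$.
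Otherwise $\norm{v(\sigma)}>\epsilon$, because $Q\subset Q_1\times\RR$.
Therefore $L\subset K$, and for every simplex $\sigma$,
\begin{equation}\label{eq:difference}
\sigma\in K\setminus L\iff\rho(\sigma)\le r\ \text{ and }\ 0<\norm{v(\sigma)}\le\epsilon.
\end{equation}

\paragraph{Step 2: ordering the simplices.}
Call $(B(\sigma),v(\sigma))$ the \textit{label} of $\sigma$.
Partition $K\setminus L$ by label into classes $C_1,\dots,C_n$, numbered so that $\rho+\norm{v}$ is non-decreasing.
By Lemmas~\ref{lem:ball}(1) and~\ref{lem:gap}(1), a face of $\sigma\in C_i$ has either the same label as $\sigma$ or a strictly smaller value of $\rho+\norm{v}$.
Such a face therefore lies in $C_i$, in an earlier class, or in $L$.
Hence each $K_i=L\cup C_1\cup\dots\cup C_i$ is a complex.

\paragraph{Step 3: collapsing a class.}
Let $C_i$ have label $(B,v)$, and pick $\sigma_0\in C_i$.
By~\eqref{eq:difference} we have $v\neq0$.
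Lemma~\ref{lem:gap}(3), applied to $\sigma_0$ and $q(\sigma_0)$, gives a point $x\in X$ that lies strictly inside $B$ and has $v_x<0$.
These two properties involve only the label.
So by Lemmas~\ref{lem:ball}(2) and~\ref{lem:gap}(2), for \textit{every} $\sigma\in C_i$ the sets $\sigma\pm x$ are simplices with label $(B,v)$.
By~\eqref{eq:difference} they lie in $K\setminus L$, and hence in $C_i$.
Lemma~\ref{lem:pairing} now gives $K_i\searrow K_{i-1}$, and all the simplices removed have minimum bounding ball $B$.
Thus $K=K_n\searrow\dots\searrow K_0=L$.\qed

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:D}}

Theorem~\ref{thm:A} is the case $s=t=\infty$ of Theorem~\ref{thm:C}.
When $\nu$ gives all points different colours, it reads $\Cech_r(X)\searrow\DelCech_r(X,\mu)$, which is the first collapse of Theorem~\ref{thm:B}.
Since every chromatic alpha complex of radius $r$ lies in $\Cech_r(X)$, the second collapse is the case $\nu=\mu$, $s=r$, $t=\infty$, and Corollary~\ref{cor:D} is the case $r=s=t$.\qed

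\section{Consequences for Filtrations}\label{sec:filtrations}

Although it is not part of their statements, the proofs of Theorems A and B in~\cite{NCBJ} use pairings that do not depend on the radius.
This feature also follows from Theorem~\ref{thm:C}.

\begin{proposition}
Let $K_r\searrow L_r$ denote any one of the three collapses in Theorems~\ref{thm:A} and~\ref{thm:B}.
There is a single list of disjoint pairs of simplices such that, for every $r$, the pairs contained in $K_r\setminus L_r$, taken in order, collapse $K_r$ onto $L_r$.
\end{proposition}

\begin{proof}
In a collapse $K\searrow L$ given by Theorem~\ref{thm:C}, each pair lies wholly inside or wholly outside any given \v{C}ech complex $M$ of $X$.
The pairs inside $M$ therefore collapse $K\cap M$ onto $L\cap M$.
Applying this to the case $r=s=t=\infty$ settles Theorem~\ref{thm:A}, and with it the first collapse of Theorem~\ref{thm:B}.

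For the second collapse, we drop $X$ and $\mu$ from the notation.
Each simplex of $\Acx_\infty$ has a least radius at which it enters $\Acx_\bullet$, because $\varphi_\sigma$ attains its minimum on the closed set defined by~\eqref{eq:voronoi}.
Let $0=r_0<\dots<r_k$ be the radii at which simplices enter $\Cech_\bullet$ or $\Acx_\bullet$; it suffices to treat these values of $r$.
For $i=k,\dots,1$ in turn, list the pairs of a collapse $\Cech_{r_{i-1}}\cap\Acx_{r_i}\searrow\Acx_{r_{i-1}}$ given by Theorem~\ref{thm:C}.
The pairs in block $i$ lie in $\Acx_{r_i}\setminus\Acx_{r_{i-1}}$, so all listed pairs are disjoint.
Now let $r=r_j$.
The blocks with $i\le j$ lie in $\Acx_r$ and contribute nothing.
A block with $i>j$ restricts to a collapse $\Cech_r\cap\Acx_{r_i}\searrow\Cech_r\cap\Acx_{r_{i-1}}$.
Together these lead from $\Cech_r\cap\Acx_{r_k}=\DelCech_r$ to $\Acx_r$.
\end{proof}

For Corollary~\ref{cor:D}, by contrast, an example in~\cite[Section~5.1]{NCBJ} shows that there need not be a collapse at $r=\infty$ that restricts to every radius.
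This is consistent with our proof, in which the polytope $Q$ depends on $s$ and $t$.

\section{Future Directions}

Our pairing depends on a choice of witnesses and of $\epsilon$, and $Q$ is built from a list of points that may be exponentially long.
We do not know how efficiently the partner of a given simplex in Corollary~\ref{cor:D} can be found without listing the complexes.

In the one-colour case, Bauer and Edelsbrunner~\cite{BE} collapse the alpha complex further, onto the Wrap complex.
That complex is defined through the discrete gradient of the radius function, and hence through general position.
It would be interesting to know whether gap vectors lead to a useful substitute for degenerate point sets.

\begin{thebibliography}{NCBJ24}
\small

\bibitem[AB20]{AB}
K.~Adiprasito and B.~Benedetti.
Collapsibility of CAT(0) spaces.
\textit{Geom. Dedicata} 206 (2020). arXiv:1107.5789.

\bibitem[AL15]{AL}
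D.~Attali and A.~Lieutier.
Geometry-driven collapses for converting a \v{C}ech complex into a triangulation of a nicely triangulable shape.
\textit{Discrete Comput. Geom.} 54 (2015). arXiv:1304.3680.

\bibitem[BE17]{BE}
U.~Bauer and H.~Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
\textit{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem[Blu25]{Blu}
M.~V.~Bludov.
Complexes of $C$-unbalanced subsets and balanced-subset posets.
arXiv:2512.08707.

\bibitem[CDES26]{CDES}
S.~Cultrera di Montesano, O.~Draganov, H.~Edelsbrunner and M.~Saghafian.
Chromatic alpha complexes.
\textit{Found. Data Sci.} 8 (2026), 30--62.

\bibitem[CFS19]{CFS}
A.~Chen, F.~Frick and A.~Shiu.
Neural codes, decidability, and a new local obstruction to convexity.
\textit{SIAM J. Appl. Algebra Geom.} 3 (2019). arXiv:1803.11516.

\bibitem[For98]{For}
R.~Forman.
Morse theory for cell complexes.
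\textit{Adv. Math.} 134 (1998), 90--145.

\bibitem[Her05]{Her}
P.~Hersh.
On optimizing discrete Morse functions.
\textit{Adv. in Appl. Math.} 35 (2005), 294--322.

\bibitem[JN21]{JN}
R.~A.~Jeffs and I.~Novik.
Convex union representability and convex codes.
\textit{Int. Math. Res. Not.} (2021). arXiv:1808.03992.

\bibitem[Jon08]{Jon}
J.~Jonsson.
\textit{Simplicial Complexes of Graphs}.
Lecture Notes in Mathematics 1928, Springer, 2008.

\bibitem[Nat+26]{Nat}
A.~Natarajan, T.~Chaplin, J.~A.~Bull, E.~J.~Mulholland-Illingworth, S.~J.~Leedham, H.~M.~Byrne, M.-J.~Jimenez and H.~A.~Harrington.
Topology of multi-species localization.
arXiv:2603.03237.

\bibitem[NCBJ24]{NCBJ}
A.~Natarajan, T.~Chaplin, A.~Brown and M.-J.~Jimenez.
Morse theory for chromatic Delaunay triangulations.
arXiv:2405.19303. Section numbers refer to the version of September 2025.

\bibitem[RB23]{RB}
Y.~Reani and O.~Bobrowski.
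A coupled alpha complex.
\textit{J. Comput. Geom.} 14 (2023).

\bibitem[Weg75]{Weg}
G.~Wegner.
$d$-collapsing and nerves of families of convex sets.
\textit{Arch. Math.} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
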